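# Compressible plane Couette flow at arbitrary Reynolds number: stability, large ill-prepared data, and the low Mach number limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional full compressible Navier–Stokes equations between no-slip isothermal walls. Chen and Ju proved stability of plane Couette flow when the Reynolds number and the Mach number $\varepsilon$ are small, and both the velocity perturbation and the wall temperature difference are $O(\varepsilon)$. We remove the restriction on the Reynolds number. For small $\varepsilon$ we obtain global strong solutions for arbitrarily large ill-prepared data, and we prove strong convergence to the corresponding incompressible solution. Whenever that solution returns to Couette flow, the compressible solutions do so exponentially, uniformly in $\varepsilon$. We also prove nonlinear stability, at every Reynolds number, for small wall temperature differences independent of $\varepsilon$.

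## 1. Introduction

### 1.1 The problem

On $\Omega=(\mathbb R/2\pi\mathbb Z)\times(0,1)$ consider

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\varepsilon^{-2}\nabla P=Lu,\qquad P=\rho\Theta,\\
&c_v\rho(\Theta_t+u\cdot\nabla\Theta)+P\operatorname{div}u=\kappa\Delta\Theta+\varepsilon^2\Phi(\nabla u),
\end{aligned}\tag{1.1}
$$

where

$$Lu=\mu\Delta u+(\mu+\mu')\nabla\operatorname{div}u,\qquad \Phi(\nabla u)=\tfrac\mu2|\nabla u+\nabla u^\top|^2+\mu'(\operatorname{div}u)^2 .$$

The constants $\mu=1/\mathrm{Re}>0$, $\mu'\ge-\mu$, $\kappa>0$ and $\gamma>1$ are **arbitrary** and fixed. We put $c_v=1/(\gamma-1)$ and $c_p=c_v+1$. The parameter $\varepsilon\in(0,1]$ is $\sqrt\gamma$ times the Mach number.

The boundary conditions are $(u,\Theta)=(0,\chi)$ at $x_2=0$ and $(u,\Theta)=(e_1,1)$ at $x_2=1$. The Couette flow is

$$u_*=x_2e_1,\qquad \Theta_*=\chi+(1-\chi)x_2+\frac{\varepsilon^2\mu}{2\kappa}x_2(1-x_2),\qquad \rho_*=1/\Theta_* .$$

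We write

$$\rho=\rho_*+\varepsilon\sigma,\qquad u=u_*+v,\qquad \Theta=\Theta_*+\varepsilon\theta,\qquad U=(\sigma,v,\theta),$$

and take data in

$$X=\Big\{U\in H^2(\Omega):\ \int\sigma=0,\ \ (v,\theta)|_{\partial\Omega}=0\Big\}.$$

The condition on $\sigma$ says that the fluid has the same mass as the Couette flow. With $\|\cdot\|$ the $L^2$ norm, set

$$[U]_\varepsilon^2=\varepsilon^2\|\nabla U\|^2+\varepsilon^4\|\nabla^2U\|^2,\qquad \|U\|_\varepsilon^2=\|U\|^2+[U]_\varepsilon^2 .$$

A *strong solution* on $[0,T]$ has $\rho,\Theta>0$, $U\in C([0,T];X)$ and $(v,\theta)\in L^2(0,T;H^3)\cap H^1(0,T;H^1_0)$.

### 1.2 Known results

Chen and Ju [1] assume that $\mathrm{Re}$ and $\varepsilon$ are small and that $|1-\chi|=O(\varepsilon)$. They take compatible $H^3$ data with $\|U_0\|_\varepsilon\le c\varepsilon$ and a further bound on third derivatives. They prove global existence, the bound $\|U\|+\varepsilon\|\nabla U\|\le C\varepsilon$, and decay without a rate. For $\chi=1$ their low Mach number limit is the steady Couette flow. Their sequel [2] treats the infinite channel under the same smallness assumptions.

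For barotropic flow between no-slip walls, Kagei [3] assumes small Reynolds and Mach numbers. Li and Zuo [4], who include rotation, assume small data and a viscosity above an energy threshold. High Reynolds number results such as [5] concern domains without walls. Kagei and Teramoto [6] relate the spectrum of barotropic Taylor–Couette flow at small Mach number to the incompressible spectrum.

For the low Mach number limit of strong solutions with no-slip walls, [7] and the recent paper [8] assume well-prepared data. The latter allows large temperature variations and is local in time. Ill-prepared data are treated locally in time with slip conditions [9, 10] or with vanishing vertical viscosity [11]. For isentropic weak solutions see [12].

### 1.3 New results

Let $\mathbb P$ be the Leray projector and $\mathbb Q=I-\mathbb P$. For $\alpha\ge0$ consider

$$w_t+x_2\partial_1w+w_2e_1+\alpha\,w\cdot\nabla w+\nabla\pi=\mu\Delta w,\qquad \operatorname{div}w=0,\qquad w|_{\partial\Omega}=0. \tag{1.2}$$

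For $\alpha=1$ this says that $u_*+w$ solves the incompressible Navier–Stokes equations. Let $\mathrm{Re}_E$ be the infimum of $\|\nabla w\|^2/|\int w_1w_2|$ over divergence-free $w\in H^1_0$. Poincaré's inequality gives $\mathrm{Re}_E\ge2\pi^2$.

**Theorem 1.** *Let $\mathrm{Re}>0$ and $K\ge0$ be arbitrary, and assume $|1-\chi|\le K\varepsilon$. All constants below are independent of $\varepsilon$ and $\chi$.*

**(a) Large data.** *For every $M$ there are $\delta_M,C_M>0$ such that, if $U_0\in X$ and*
$$\varepsilon\le\delta_M,\qquad \|U_0\|\le M,\qquad [U_0]_\varepsilon\le\delta_M, \tag{1.3}$$
*then (1.1) has a unique global strong solution. It satisfies $\frac12\le\rho,\Theta\le2$ and*
$$\sup_{t\ge0}\Big(\|U(t)\|_\varepsilon^2+\int_t^{t+1}\|\nabla U\|^2ds\Big)\le C_M .$$

**(b) Uniform stability.** *There are $r,c_*,C>0$ such that, if $\varepsilon\le r$ and $\|U_0\|_\varepsilon\le r$, then the solution is global and*
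$$\|U(t)\|_\varepsilon\le Ce^{-c_*t}\|U_0\|_\varepsilon\qquad(t\ge0). \tag{1.4}$$

**(c) Low Mach number limit.** *Let $\varepsilon_n\to0$. Let $U_0^n\in X$ be bounded in $L^2$, with $[U_0^n]_{\varepsilon_n}\to0$ and $\mathbb Pv_0^n\rightharpoonup w_0$. Let $w$ solve (1.2) with $\alpha=1$ and datum $w_0$. Then $v^n\to w$ strongly in $L^2((0,T)\times\Omega)$ for every finite $T$.*

*If $\|w(t)\|\to0$ as $t\to\infty$, then (1.4) holds for all large $n$ with $C$ independent of $n$, and the convergence also holds for $T=\infty$.*

**(d) Stability for data of any size.** *If $\mathrm{Re}<\mathrm{Re}_E$, then, after decreasing $\delta_M$, every solution in (a) satisfies (1.4) with $C=C(M)$.*

Condition (1.3) holds on any bounded subset of $X$ once $\varepsilon$ is small. In particular, $\operatorname{div}v_0$ and $\nabla(\sigma_0+\theta_0)$ need not be small. Applied to the data of [1], part (b) gives the uniform bounds of [1] with an additional factor $e^{-c_*t}$, at every Reynolds number.

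The second theorem removes the link between the temperature difference and the Mach number.

**Theorem 2.** *For every $\mathrm{Re}>0$ there is $b_0=b_0(\mu,\mu',\kappa,\gamma)>0$ with the following property. If $\varepsilon+|1-\chi|\le b_0$, then there are $r,c,C>0$ such that every $U_0\in X$ with $\|U_0\|_{H^2}\le r$ generates a global strong solution, and*
$$\|U(t)\|_{H^2}\le Ce^{-ct}\|U_0\|_{H^2}.$$

In Theorem 2 the constants $r,c,C$ may depend on $\varepsilon$ and $\chi$. In both theorems the thresholds come from compactness arguments, and we do not quantify their dependence on $\mathrm{Re}$.

**Method.** Section 3 combines relative entropy, as in [1], with the Matsumura–Nishida scheme [14]. It is carried out at length scale $\varepsilon$ and needs no smallness of the $L^2$ norm. Section 4 shows that energy cannot concentrate at that scale. It uses an inequality of Brezis–Gallouet type [20] and an Osgood argument in the manner of Yudovich [21].

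Section 5 shows that the walls suppress acoustic waves. This effect was found by boundary layer constructions in [12] and, with temperature, in [13]. Here it follows from a short compactness argument. Sections 6 and 7 prove the theorems.

## 2. Standard facts

**(F1) Local theory** ([15]; see also [14]). For fixed $\varepsilon$ and $\chi$, each $U_0\in X$ with positive density and temperature generates a unique local strong solution. It continues as long as $\|U\|_{H^2}$ stays bounded and $\rho,\Theta$ stay bounded away from zero. The fixed point proof in [15] is written for bounded three-dimensional domains and applies equally to the periodic channel.

**(F2) Elliptic estimates** [17, 18]. For $\vartheta,\psi\in H^2\cap H_0^1$ and $q\in H^1$,
$$\|\nabla^2\vartheta\|\le C\|\Delta\vartheta\|,\qquad \|\nabla^2\psi\|\le C\|L\psi\|,$$
$$\|\nabla^2\psi\|+\|\nabla q\|\le C\big(\|{-L\psi}+\nabla q\|+\|\nabla\operatorname{div}\psi\|\big).$$
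These three inequalities are invariant under dilation of the domain.

On $\Omega$ we also have $\|q-\langle q\rangle\|\le C\|\nabla q\|_{H^{-1}}$, where $\langle q\rangle$ is the mean. Every $f\in L^2$ of mean zero equals $\operatorname{div}z$ for some $z\in H_0^1$ with $\|z\|_{H^1}\le C\|f\|$.

**(F3) The incompressible problem** [18]. For $w_0\in\mathbb PL^2$, problem (1.2) has a unique weak solution in $L^\infty_{\rm loc}L^2\cap L^2_{\rm loc}H^1_0$, and the energy identity holds. For $\alpha=1$,
$$\|w(t)\|^2\le C(e^{-ct}\|w_0\|^2+1). \tag{2.1}$$

We recall Hopf's argument for (2.1). Let $d=\min(\mu/2,1)$. Take a smooth $B(x_2)$ with $B(0)=0$, $B=1$ on $[d,1]$ and $|B'|\le2/d$. Then $z=u_*+w-Be_1\in H^1_0$ satisfies
$$\tfrac12\tfrac d{dt}\|z\|^2+\mu\|\nabla z\|^2=-\int B'(z_1z_2+\mu\,\partial_2z_1)\le d\|\nabla z\|^2+C\|\nabla z\|,$$
which gives (2.1).

**(F4) Romanov's theorem** [16]. For every $\mu>0$, problem (1.2) with $\alpha=0$ has no nonzero solution $e^{\lambda t}w(x)$ with $\Re\lambda\ge0$. (Modes independent of $x_1$ simply solve the heat equation.) The associated semigroup is analytic and its generator has compact resolvent. Hence, for $\alpha=0$,
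$$\|w(t)\|\le Ce^{-ct}\|w_0\|. \tag{2.2}$$

**(F5) Semigroups** [19, Theorems I.5.8 and V.3.7]. A weakly continuous semigroup $S(t)$ is strongly continuous. Suppose some $S(T)$ is at distance less than $1$ from the compact operators. Then $\|S(t)\|$ decays exponentially unless the generator has an eigenvalue with $\Re\lambda\ge0$.

## 3. Estimates at length scale $\varepsilon$

In this section constants depend only on $\mu,\mu',\kappa,\gamma$. Put
$$b=\varepsilon+|1-\chi| .$$

### 3.1 Rescaling

Set $x=\varepsilon x'$ and $t=\varepsilon^2\tau$, and multiply the velocity by $\varepsilon$. This turns (1.1) into the same system with $\varepsilon=1$ on $\Omega_\varepsilon=\varepsilon^{-1}\Omega$. In Sections 3 and 4 all quantities other than $U=(\sigma,v,\theta)$ are the rescaled ones, and a dot denotes $\partial_\tau$.

The perturbation becomes $V=(\varphi,\psi,\vartheta)=\varepsilon U(\varepsilon x',\varepsilon^2\tau)$. Because the dimension is two,
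$$\|V\|=\|U\|,\qquad \|\nabla V\|_{H^1}=[U]_\varepsilon,\qquad \|\dot V\|=\varepsilon^2\|U_t\| .$$

Write $Z=(\psi,\vartheta)$ and $W=(\rho-1,u,\Theta-1)=W_*+V$. For small $b$,
$$|W_*|\le Cb,\qquad |\nabla^kW_*|\le Cb\varepsilon\quad(k=1,2,3),\qquad \varepsilon\|f\|\le C\|\nabla f\|, \tag{3.1}$$
where $f$ is any function with zero mean or zero trace. The embeddings $H^1\subset L^4$ and $H^2\subset W^{1,4}\subset L^\infty$ hold on $\Omega_\varepsilon$ uniformly in $\varepsilon$.

We consider a strong solution on a time interval on which
$$h:=b+\|V\|_{L^\infty}+\|\nabla V\|_{H^1}\le h_0. \tag{3.2}$$
The small constant $h_0$ is fixed in the course of this section. It ensures in particular that $\frac12\le\rho,\Theta\le2$. **No smallness of $\|V\|$ is assumed.** Define
$$D_0=\|\nabla Z\|^2,\qquad D=\|\nabla V\|_{H^1}^2+\|\nabla^3Z\|^2+\|\dot V\|^2+\|\nabla\dot Z\|^2 .$$

The equations are
$$
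\begin{aligned}
\dot\varphi+u\cdot\nabla\varphi+\operatorname{div}\psi&=f_0,\\
\rho\dot\psi-L\psi+\nabla(\varphi+\vartheta)&=f_1,\\
c_v\rho\dot\vartheta-\kappa\Delta\vartheta+\operatorname{div}\psi&=f_2,
\end{aligned}\tag{3.3}
$$
with
$$
\begin{aligned}
f_0&=-(\rho-1)\operatorname{div}\psi-\psi\cdot\nabla\rho_*,\\
f_1&=-\rho(u\cdot\nabla\psi+\psi\cdot\nabla u_*)-\nabla\big((\Theta_*-1)\varphi+(\rho-1)\vartheta\big),\\
f_2&=-c_v\rho(u\cdot\nabla\vartheta+\psi\cdot\nabla\Theta_*)-(P-1)\operatorname{div}\psi+\Phi(\nabla u)-\Phi(\nabla u_*).
\end{aligned}
$$

By the embeddings, multiplication by a component of $V$ or $W_*$ has norm at most $Ch$ on $H^k$ for $k=0,1,2$. By (3.1), $\|V\otimes\nabla W_*\|_{H^2}\le Cb\|\nabla V\|_{H^1}$. Also $\|\nabla\psi\otimes\nabla\psi\|_{H^k}\le Ch\|\nabla\psi\|_{H^{k+1}}$ for $k=0,1$. Therefore
$$
\begin{aligned}
\|f_0\|_{H^2}+\|(f_1,f_2)\|_{H^1}+\|(\rho-1)\dot Z\|_{H^1}&\le ChD^{1/2},\\
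\|(f_0,f_1,f_2)\|+\|u\cdot\nabla\varphi\|&\le Ch\|\nabla V\|_{H^1}.
\end{aligned}\tag{3.4}
$$
The second line, with (3.3) and (F2), gives
$$\|\dot V\|\le C\|\nabla V\|_{H^1},\qquad \|\nabla^2Z\|\le C\big(\|\dot V\|+\|\nabla V\|+\|\nabla^2\varphi\|\big). \tag{3.5}$$

The field $u$ is tangent to the walls, and $\|\nabla\psi\|_{L^\infty}\le CD^{1/2}$. Integrating the top-order term by parts gives, for $1\le|\beta|\le2$,
$$\Big|\int\partial^\beta(u\cdot\nabla\varphi)\,\partial^\beta\varphi\Big|\le C\big(\|\nabla u\|_{L^\infty}+\|\nabla^2\psi\|_{L^4}\big)\|\nabla\varphi\|_{H^1}^2\le ChD. \tag{3.6}$$

All energy identities below are valid for strong solutions. For the differentiated parabolic equations one uses the $H^{-1}$–$H^1_0$ pairing. For second derivatives of $\varphi$, including (3.6), one uses Friedrichs' commutator lemma.

### 3.2 Relative entropy

Let $F(z)=z-1-\log z$ and
$$E=\int\rho e,\qquad e=\tfrac12|\psi|^2+c_v\Theta_*F(\Theta/\Theta_*)+\Theta_*F(\rho_*/\rho).$$
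The integrand is smooth in $V$ and comparable to $|V|^2$. Thus $E\simeq\|V\|^2$ and $|\dot E|\le C\|V\|\|\dot V\|$.

**Lemma 3.** $\ \dot E+cD_0\le Cb\varepsilon\|\psi\|\|V\|$.

*Proof.* Put
$$\mathrm d=\partial_\tau+u\cdot\nabla,\qquad \Sigma=c_v\log\frac{\Theta}{\Theta_*}-\log\frac\rho{\rho_*},\qquad \Gamma=\kappa\Delta\vartheta+\Phi(\nabla u)-\Phi(\nabla u_*).$$
Then $e=\frac12|\psi|^2+(c_v\Theta+\rho^{-1}-c_p\Theta_*)-\Theta_*\Sigma$. The equations give
$$
\begin{aligned}
\rho\,\mathrm d\tfrac12|\psi|^2&=\psi\cdot(L\psi-\nabla P)-\rho\psi\cdot(\psi\cdot\nabla u_*),\\
\rho\,\mathrm d(c_v\Theta+\rho^{-1}-c_p\Theta_*)&=\Gamma-(P-1)\operatorname{div}\psi-c_p\rho\,\psi\cdot\nabla\Theta_*,\\
\rho\,\mathrm d(\Theta_*\Sigma)&=\Theta_*\Gamma/\Theta+(\Sigma-c_p)\rho\,\psi\cdot\nabla\Theta_* .
\end{aligned}
$$
With $a(\psi)=\mu\|\nabla\psi\|^2+(\mu+\mu')\|\operatorname{div}\psi\|^2$, it follows that
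$$\dot E+a(\psi)=\int\frac{\vartheta\Gamma}{\Theta}-\int\rho\psi\cdot(\psi\cdot\nabla u_*+\Sigma\nabla\Theta_*).$$
The last integral is bounded by $Cb\varepsilon\|\psi\|\|V\|$. Since $\nabla(\vartheta/\Theta)=(\Theta_*\nabla\vartheta-\vartheta\nabla\Theta_*)/\Theta^2$, (3.1) gives
$$\int\vartheta\Gamma/\Theta\le-c\|\nabla\vartheta\|^2+ChD_0 .$$
The term $ChD_0$ is absorbed when $h_0$ is small. ∎

### 3.3 The time derivative

Let
$$Y=\int\big(\rho^{-1}\dot\varphi^2+\rho|\dot\psi|^2+c_v\rho\dot\vartheta^2\big)\simeq\|\dot V\|^2 .$$
The weight $\rho^{-1}$ removes the term $\int\dot\varphi^2\operatorname{div}\psi$ from the energy identity. This is needed in Section 4.

**Lemma 4.** *We have $\dot Y+c\|\nabla\dot Z\|^2\le CbD+CI$, where*
$$I=\big(\|V\|_{L^\infty}+\|\nabla\psi\|_{L^\infty}\big)\|\dot V\|\|\nabla\dot Z\|+\big\||\dot Z||\nabla V|\big\|\,\|\dot V\| .$$
*Moreover $I\le ChD$.*

*Proof.* Write the mass equation as $\mathrm d\log\rho+\operatorname{div}u=0$. Differentiating the three equations in $\tau$ gives
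$$
\begin{aligned}
\mathrm d(\dot\varphi/\rho)+\operatorname{div}\dot\psi&=-\dot\psi\cdot\nabla\rho/\rho,\\
\rho\,\mathrm d\dot\psi-L\dot\psi+\nabla\dot P&=-\dot\varphi(\dot\psi+u\cdot\nabla u)-\rho\dot\psi\cdot\nabla u,\\
c_v\rho\,\mathrm d\dot\vartheta-\kappa\Delta\dot\vartheta+P\operatorname{div}\dot\psi&=-c_v\dot\varphi(\dot\vartheta+u\cdot\nabla\Theta)-c_v\rho\dot\psi\cdot\nabla\Theta-\dot P\operatorname{div}u+\partial_\tau\Phi(\nabla u).
\end{aligned}
$$
Test these with $\dot\varphi,\dot\psi,\dot\vartheta$, and use $\int\rho\,\mathrm df=\frac d{d\tau}\int\rho f$. The total coefficient of $\operatorname{div}\dot\psi$ is
$$\dot\varphi-\dot P+P\dot\vartheta=(\Theta-1)(\rho\dot\vartheta-\dot\varphi).$$
The mass equation gives $|\dot\varphi|\le C|\nabla W|$. Hence
$$\dot Y+c\|\nabla\dot Z\|^2\le C\int\big(|W||\dot V||\nabla\dot Z|+|\nabla W||\dot Z||\dot V|+|\nabla u||\dot Z||\nabla\dot Z|\big).$$
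The contribution of $W_*$ is at most $CbD$, and that of $V$ is at most $CI$.

Finally, $I\le ChD$ follows from $\|\dot V\|\le Ch$, $\|\nabla\psi\|_{L^\infty}\le CD^{1/2}$ and $H^1\subset L^4$. ∎

### 3.4 Spatial derivatives

**Lemma 5.** *There are a constant $A$ and a functional $\mathcal H=\mathcal H_+-A\int\varphi\operatorname{div}\psi$ such that*
$$\mathcal H_+\simeq\|\nabla V\|_{H^1}^2,\qquad \dot{\mathcal H}+cD\le CD_0 .$$

*Proof.* **Step 1: time and tangential derivatives.** Test the last two equations of (3.3) with $\dot\psi$ and $\dot\vartheta$:
$$
\begin{aligned}
&\frac d{d\tau}\Big(\tfrac12a(\psi)+\tfrac\kappa2\|\nabla\vartheta\|^2-\int\varphi\operatorname{div}\psi\Big)+\int\rho(|\dot\psi|^2+c_v\dot\vartheta^2)\\
&\qquad=\int\big((f_1-\nabla\vartheta)\cdot\dot\psi+f_2\dot\vartheta-(\dot\varphi+\dot\vartheta)\operatorname{div}\psi\big).
\end{aligned}
$$
The first equation gives $\|\dot\varphi\|^2\le CD_0+ChD$.

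Next, move the terms containing $(\rho-1)\dot Z$ to the right side of (3.3). Apply $\partial_1^j$ for $j=1,2$, and test with $\partial_1^jV$. The first-order coupling terms cancel because $\partial_1^j\psi$ vanishes on the walls. In the last two equations, integrate the source terms by parts once in $x_1$. By (3.4) and (3.6), all error terms are at most $ChD$.

Define
$$
\begin{aligned}
\mathcal H_1&=\tfrac12a(\psi)+\tfrac\kappa2\|\nabla\vartheta\|^2-\int\varphi\operatorname{div}\psi+Y+\sum_{j=1}^2\big(\|\partial_1^j(\varphi,\psi)\|^2+c_v\|\partial_1^j\vartheta\|^2\big),\\
D_1&=D_0+\|\dot V\|^2+\|\nabla\dot Z\|^2+\|\nabla\partial_1Z\|^2+\|\nabla\partial_1^2Z\|^2 .
\end{aligned}
$$
Adding these estimates to Lemma 4 and using Young's inequality, we obtain
$$\dot{\mathcal H}_1+cD_1\le CD_0+ChD. \tag{3.7}$$

**Step 2: normal derivatives of the density.** Write
$$-L\psi+\nabla\varphi=G:=f_1-\rho\dot\psi-\nabla\vartheta. \tag{3.8}$$
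The temperature equation and (F2) give $\|\nabla^2\vartheta\|^2\le CD_1+ChD$. Hence $\|G\|_{H^1}^2\le CD_1+ChD$.

With $\nu=2\mu+\mu'>0$, the second component of (3.8) reads
$$\partial_2\varphi-\nu\,\partial_2\operatorname{div}\psi=G_2+\mu\,\partial_1(\partial_1\psi_2-\partial_2\psi_1).$$
Let $\partial\in\{\mathrm{Id},\partial_1,\partial_2\}$. Apply $\partial\partial_2$ to the first equation of (3.3) and test with $2\nu\,\partial\partial_2\varphi$. The identity $2\nu pq=p^2+\nu^2q^2-(p-\nu q)^2$ then gives
$$\nu\frac d{d\tau}\|\partial\partial_2\varphi\|^2+\|\partial\partial_2\varphi\|^2+\nu^2\|\partial\partial_2\operatorname{div}\psi\|^2\le CD_1+C\|\partial\partial_1\nabla\psi\|^2+ChD. \tag{3.9}$$

**Step 3: Stokes estimates.** Put
$$D_2=\sum_{j=0}^1\big(\|\nabla^2\partial_1^j\psi\|^2+\|\nabla\partial_1^j\varphi\|^2\big),\qquad \mathcal H_2=\|\partial_2\varphi\|^2+\|\partial_1\partial_2\varphi\|^2,\qquad \mathcal H_3=\|\partial_2^2\varphi\|^2 .$$
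Apply (F2) to (3.8) and to its $\partial_1$ derivative:
$$D_2\le C\big(D_1+hD+\|\partial_2\operatorname{div}\psi\|^2+\|\partial_1\partial_2\operatorname{div}\psi\|^2\big).$$
Using (3.9) first with $\partial=\mathrm{Id},\partial_1$ and then with $\partial=\partial_2$, we get
$$\dot{\mathcal H}_2+cD_2\le CD_1+ChD,\qquad \dot{\mathcal H}_3+c\mathcal H_3\le C(D_1+D_2)+ChD. \tag{3.10}$$

The operator $L$ equals $\operatorname{diag}(\mu,\nu)\partial_2^2$ plus terms containing $\partial_1$. So the $\partial_2$ derivative of (3.8) controls $\partial_2^3\psi$. Likewise, the temperature equation controls $\nabla\Delta\vartheta$, and hence $\nabla\partial_2^2\vartheta$. Thus
$$D\le C(D_1+D_2+\mathcal H_3)+ChD .$$

Set $\mathcal H=A\mathcal H_1+A'\mathcal H_2+\mathcal H_3$. Choose first $A'$ large, then $A$ large, and finally $h_0$ small. Then (3.7) and (3.10) give the differential inequality. The equivalence for $\mathcal H_+$ follows from (3.5). ∎

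### 3.5 The basic inequalities

**Proposition 6.** *If (3.2) holds up to the original time $t$, then*
$$\|U(t)\|_\varepsilon^2+\int_0^te^{-c_0(t-s)}\|\nabla U\|^2ds\le C_0e^{-c_0t}\|U_0\|_\varepsilon^2+C_0\frac{b^2}{\varepsilon^2}\int_0^te^{-c_0(t-s)}\|v\|^2ds \tag{3.11}$$
*and*
$$\|U(t)\|_\varepsilon^2+\int_0^{t/\varepsilon^2}D\,d\tau\le Ce^{Cb^2t/\varepsilon^2}\|U_0\|_\varepsilon^2 . \tag{3.12}$$
*The integral in (3.12) dominates $\int_0^t\big(\varepsilon^{-2}[U]_\varepsilon^2+\varepsilon^2\|U_t\|^2\big)ds$.*

*Proof.* For a large constant $A_0$, the functional $\mathcal E=A_0E+\mathcal H$ is comparable to $\|V\|_{H^2}^2=\|U\|_\varepsilon^2$. Lemmas 3 and 5 and (3.1) give
$$\dot{\mathcal E}+cD\le Cb\varepsilon\|\psi\|\|V\|\le Cb\|\psi\|D^{1/2}.$$
Hence $\dot{\mathcal E}+cD\le Cb^2\|v\|^2$, and Gronwall's lemma gives (3.12). Since $D\ge c\varepsilon^2(\mathcal E+\|\nabla U\|^2)$, we also get (3.11). The last assertion is a change of variables. ∎

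## 4. Large energy does not concentrate

**Lemma 7.** *Let $f$ have zero mean or zero trace on $\Omega_\varepsilon$, and let $\ell\ge1$. Then, uniformly in $\varepsilon$,*
$$\|fg\|\le C\big(\sqrt\ell\,\|\nabla f\|+e^{-\ell}\|f\|\big)\|g\|_{H^1},\qquad \|f\|_{L^\infty}\le C\big(\sqrt\ell\,\|\nabla f\|_{H^1}+e^{-\ell}\|f\|\big).$$

*Proof.* Expand $f$ in the Neumann eigenfunctions $e^{i\xi_1x_1}\cos(\xi_2x_2)$, with $\xi\in\varepsilon\mathbb Z\times\varepsilon\pi\mathbb N_0$. After normalization in $L^2$ they are bounded by $C\varepsilon$. At most $C(R/\varepsilon)^2$ frequencies satisfy $0<|\xi|\le R$. By Cauchy–Schwarz, a function with only such frequencies has supremum at most $CR$ times its $L^2$ norm.

Split $f=f^\flat+f^\sharp$, where $f^\flat$ contains the frequencies $|\xi|\le1$. We bound $f^\flat$ in three pieces:

- The mean is at most $C\varepsilon\|f\|\le C\|\nabla f\|$.
- The frequencies $0<|\xi|\le e^{-\ell}$ contribute at most $Ce^{-\ell}\|f\|$.
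- Each of the remaining $O(\ell)$ dyadic pieces $f_j$ contributes at most $C\|\nabla f_j\|$.

Therefore $\|f^\flat\|_{L^\infty}\le C(\sqrt\ell\|\nabla f\|+e^{-\ell}\|f\|)$. The same counting gives $\|\nabla f^\flat\|_{L^2\cap L^\infty}\le C\|\nabla f\|$.

We also have $\|f^\sharp\|_{L^4}\le C\|f^\sharp\|_{H^1}\le C\|\nabla f\|$, which proves the first inequality. The second follows from $\|f^\sharp\|_{L^\infty}\le C\|f^\sharp\|_{W^{1,4}}\le C\|\nabla f\|_{H^1}$. ∎

From here to the end of Section 6 we assume $|1-\chi|\le K\varepsilon$, so that $b/\varepsilon\le1+K$. Constants may depend on $K$.

**Proposition 8.** *For all $M,T$ there is $\delta>0$ such that, if $\varepsilon\le\delta$, $\|U_0\|\le M$ and $[U_0]_\varepsilon\le\delta$, then the solution exists and satisfies (3.2) for $0\le t\le T$.*

*Proof.* Here $o(1)$ denotes quantities that tend to zero with $\delta$, uniformly in time and in the data, for fixed $M$ and $T$.

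By Lemma 7, if $\|V\|$ is bounded and $\|\nabla V\|_{H^1}=o(1)$, then $h=o(1)$. In particular $h(0)=o(1)$.

Consider any interval $[0,T']\subset[0,T]$ on which the solution exists and (3.2) holds. By (3.12), on this interval
$$1+\|V\|+\int D\,d\tau\le M_1=M_1(M,T).$$
Apply Lemma 7 to $V$ and to $\dot Z$. For every $\ell\ge1$, the quantity $I$ of Lemma 4 satisfies
$$I\le C(\ell DY)^{1/2}\|\nabla\dot Z\|+CM_1e^{-\ell}D .$$
By Lemma 4 and Young's inequality,
$$\dot Y\le CD\,(\ell Y+M_1e^{-\ell}+b).$$

Put $y=Y+b$. Since $h_0$ is small, $y\le e^{-1}$. Choosing $\ell=\log(1/y)$ at each time gives
$$\dot y\le CM_1D\,y\log(1/y).$$
Integrating the resulting inequality for $\log\log(1/y)$ yields
$$y(\tau)\le y(0)^{\exp(-CM_1^2)}.$$
By (3.5), $y(0)=o(1)$. Hence $Y=o(1)$.

Now read Lemma 3 as a bound on $D_0$ at each time:
$$cD_0\le|\dot E|+Cb\|V\|^2\le CM_1Y^{1/2}+CbM_1^2=o(1).$$
It follows that $\int\varphi\operatorname{div}\psi=o(1)$. Since $D\ge c\mathcal H_+$, Lemma 5 gives $\dot{\mathcal H}+c\mathcal H\le o(1)$. As $\mathcal H(0)=o(1)$, we get $\mathcal H\le o(1)$, and so $\mathcal H_+=o(1)$.

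Thus $h=o(1)$. For small $\delta$ we have $h\le h_0/2$ on $[0,T']$. Continuity, (3.12) and (F1) extend the solution and (3.2) to $[0,T]$. ∎

## 5. Acoustic damping and the incompressible limit

We return to the original variables. For $\zeta\in\mathbb C$ define
$$\mathcal A_\zeta U=\big(\zeta\sigma+\operatorname{div}v,\ \ \zeta v+\nabla(\sigma+\theta),\ \ c_v\zeta\theta+\operatorname{div}v\big).$$

**Lemma 9.** *Let $(v,\theta)\in H_0^1$.*

*(i) If $\sigma\in L^2$, $\zeta\ne0$ and $\mathcal A_\zeta U=0$, then $U=0$.*

*(ii) For each $\eta>0$ there is $C_\eta$ such that, for all $\omega\in\mathbb R$ and all such $U\in H^1$,*
$$\|\mathbb Qv\|\le\eta\|U\|_{H^1}+C_\eta\|\mathcal A_{i\omega}U\|_{H^{-3}} .$$

*Proof.* (i) The equations give $\sigma=c_v\theta$, $\zeta v=-c_p\nabla\theta$ and $\gamma\Delta\theta=\zeta^2\theta$. So both $\theta$ and $\nabla\theta$ vanish on the walls. Each Fourier coefficient of $\theta$ in $x_1$ solves a second-order linear ODE with zero Cauchy data. Hence $\theta=0$, and then $U=0$.

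(ii) Otherwise there are $\omega_n$ and $U_n$ with $\|\mathbb Qv_n\|=1$, $\|U_n\|_{H^1}\le1/\eta$ and $\mathcal A_{i\omega_n}U_n\to0$ in $H^{-3}$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $U$ with $\|\mathbb Qv\|=1$. Along a further subsequence one of the following holds:

- $|\omega_n|\to\infty$. Then the second component gives $v=0$.
- $\omega_n\to0$. Then $\operatorname{div}v=0$, so $\mathbb Qv=0$.
- $\omega_n\to\omega\ne0$. Then $U=0$ by (i).

Each case is a contradiction. ∎

**Proposition 10.** *Let $\varepsilon_n\to0$ and $0<\alpha_n\to\alpha\in[0,\infty)$. Suppose that*
$$\|U_0^n\|_{\varepsilon_n}\le C\alpha_n,\qquad [U_0^n]_{\varepsilon_n}\to0,\qquad \mathbb Pv_0^n/\alpha_n\rightharpoonup w_0 .$$
*Then, for every $T$, $v^n/\alpha_n\to w$ in $L^2((0,T)\times\Omega)$, where $w$ solves (1.2) with datum $w_0$.*

*Proof.* We often omit the index $n$. For large $n$, Proposition 8 and (3.12) give, on $[0,T]$,
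$$\|U\|_{L^\infty L^2}+\varepsilon\|\nabla U\|_{L^\infty L^2}+\|\nabla U\|_{L^2L^2}+\varepsilon\|U_t\|_{L^2L^2}\le C\alpha_n. \tag{5.1}$$
Moreover $\frac12\le\rho,\Theta\le2$, and
$$\|(\rho-1,\Theta-1)\|_{L^\infty L^2}+\|(\rho_*-1,\Theta_*-1)\|_{C^1}\le C\varepsilon .$$

**The gradient part.** System (1.1) can be written as
$$
\begin{aligned}
\varepsilon\sigma_t+\operatorname{div}v={}&-\operatorname{div}\big(\varepsilon\sigma u+(\rho_*-1)v\big),\\
\varepsilon v_t+\nabla(\sigma+\theta)={}&(1-\rho)\varepsilon v_t+\varepsilon Lv-\varepsilon\rho(u\cdot\nabla v+v_2e_1)-\nabla\big((\Theta_*-1)\sigma+(\rho-1)\theta\big),\\
c_v\varepsilon\theta_t+\operatorname{div}v={}&c_v(1-\rho)\varepsilon\theta_t+\varepsilon\kappa\Delta\theta-c_v\rho(\varepsilon u\cdot\nabla\theta+\Theta_*'v_2)\\
&-(P-1)\operatorname{div}v+\varepsilon^2\big(\Phi(\nabla u)-\Phi(\nabla u_*)\big).
\end{aligned}
$$
Every term on the right is a function of size $O(\varepsilon\alpha_n)$ in $L^2(0,T;L^1)$, or a first spatial derivative of such a function. So the right sides are $O(\varepsilon\alpha_n)$ in $L^2H^{-3}$.

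Take $\beta\in C_c^\infty(0,T)$ and apply Lemma 9(ii) to the time Fourier transform of $\beta U$. Plancherel's theorem gives
$$\|\beta\,\mathbb Qv\|_{L^2L^2}\le C_\beta(\eta+C_\eta\varepsilon)\alpha_n .$$
Let $n\to\infty$ and then $\eta\to0$. The $L^\infty L^2$ bound in (5.1) lets us remove the cutoff. Thus $w^n=v^n/\alpha_n$ satisfies $\mathbb Qw^n\to0$ in $L^2L^2$.

**The solenoidal part.** For divergence-free $\xi\in C_c^\infty(\Omega)$,
$$\frac d{dt}\int\rho w^n\cdot\xi=\int\Big(\rho w^n\cdot\big((u_*+\alpha_nw^n)\cdot\nabla\xi\big)-\rho w^n_2\xi_1-\mu\nabla w^n:\nabla\xi\Big). \tag{5.2}$$
The right side is bounded in $L^2(0,T)$, and $\int(\rho-1)w^n\cdot\xi\to0$ uniformly in time. By Arzelà–Ascoli, a subsequence of $\mathbb Pw^n$ converges weakly in $L^2$, uniformly in time, to some $w$ with $w(0)=w_0$.

Since $w^n$ is bounded in $L^2H_0^1$ and $\mathbb P:H^1_0\to L^2$ is compact, $\mathbb Pw^n$ converges strongly in $L^2L^2$. Hence $w^n\to w$ strongly, and $w\in L^\infty L^2\cap L^2H^1_0$ is divergence-free.

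Finally, $\rho\to1$ boundedly and in measure, so we may pass to the limit in (5.2). Thus $w$ solves (1.2). By uniqueness the whole sequence converges. ∎

## 6. Proof of Theorem 1

**Part (a).** We first claim that there are $c_1,C_1>0$, independent of $M$ and $T$, such that after decreasing $\delta=\delta(M,T)$ in Proposition 8,
$$\|U(t)\|^2\le C_1(e^{-c_1t}M^2+1)\qquad(0\le t\le T). \tag{6.1}$$

Take any sequence of admissible data with $\delta\to0$. Along a subsequence, $\mathbb Pv_0^n\rightharpoonup w_0$ with $\|w_0\|\le M$. Apply Proposition 10 with $\alpha_n=1$, and then (2.1). The right side of (3.11) is then at most $C(e^{-c_1t}M^2+1)+o(1)$, uniformly on $[0,T]$, with $C$ and $c_1$ independent of $M$ and $T$. So (6.1) with $C_1=C+1$ cannot fail along such a sequence. This proves the claim.

Enlarge $M$ so that $M^2\ge2C_1$. Fix $T\ge2$ with $C_1e^{-c_1(T-1)}\le\frac12$, and let $\delta=\delta(M,T)$. Then $\|U(t)\|\le M$ on $[T-1,T]$.

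By (3.12), $\int_0^T[U]_\varepsilon^2\,dt\le C(M)\varepsilon^2$. If $\varepsilon$ is small in terms of $M$, there is therefore $t_1\in[T-1,T]$ with $[U(t_1)]_\varepsilon\le\delta$.

Thus $U(t_1)$ satisfies the same hypotheses as $U_0$, and $t_1\ge1$. Iterating gives a global solution that satisfies (3.2) for all time. Applying (3.12) at each step gives the stated bound.

**Part (b).** By (2.2) we can fix $T$ such that every solution of (1.2) with $\alpha=0$ and $\|w_0\|\le1$ satisfies
$$C_0e^{-c_0T}+C_0(1+K)^2\int_0^Te^{-c_0(T-s)}\|w\|^2ds\le\tfrac18 .$$
We claim that, for some $r>0$, the conditions $\varepsilon\le r$ and $\|U_0\|_\varepsilon\le r$ imply
$$\|U(T)\|_\varepsilon\le\tfrac12\|U_0\|_\varepsilon. \tag{6.2}$$
For small $r$, Proposition 8 gives existence and (3.2) on $[0,T]$.

If the claim fails, there are counterexamples with $\varepsilon_n\to0$ and $0<\alpha_n:=\|U_0^n\|_{\varepsilon_n}\to0$. Proposition 10 applies along a subsequence, with $\alpha=0$ and $\|w_0\|\le1$. Then (3.11) gives
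$$\limsup_n\ \alpha_n^{-2}\|U^n(T)\|_{\varepsilon_n}^2\le\tfrac18,$$
a contradiction. Iterating (6.2), and using (3.12) at intermediate times, proves (1.4).

**Part (c).** For large $n$ the solutions are global by (a). Convergence on finite intervals is Proposition 10 with $\alpha_n=1$.

Suppose $\|w(t)\|\to0$. By (3.11),
$$\limsup_n\|U^n(T)\|_{\varepsilon_n}^2\le Ce^{-c_0T}+C\int_0^Te^{-c_0(T-s)}\|w\|^2ds .$$
Fix $T$ so large that the right side is less than $r^2$. Use (3.12) on $[0,T]$ and part (b) after time $T$. This gives (1.4) for large $n$. The uniform exponential decay then extends the convergence to $(0,\infty)$.

**Part (d).** If $\mathrm{Re}<\mathrm{Re}_E$, the identity
$$\tfrac12\tfrac d{dt}\|w\|^2+\mu\|\nabla w\|^2=-\int w_1w_2$$
shows that every solution of (1.2) tends to zero.

If (d) failed, there would be data with $\|U_0^n\|\le M$ and $\varepsilon_n+[U^n_0]_{\varepsilon_n}\to0$ that violate (1.4) with $C=n$. A subsequence of $\mathbb Pv_0^n$ converges weakly, and (c) gives a contradiction. ∎

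## 7. Proof of Theorem 2

Now $b/\varepsilon$ may be large. Section 3 still applies, since it requires only that $b$ be small. Assume $b\le h_0/2$. The linearization of (1.1) is
$$
\begin{aligned}
&\varepsilon(\partial_t+x_2\partial_1)\sigma+\operatorname{div}(\rho_*v)=0,\\
&\rho_*\big((\partial_t+x_2\partial_1)v+v_2e_1\big)+\varepsilon^{-1}\nabla p=Lv,\\
&c_v\rho_*\big(\varepsilon(\partial_t+x_2\partial_1)\theta+\Theta_*'v_2\big)+\operatorname{div}v=\varepsilon g,
\end{aligned}\tag{7.1}
$$
where
$$p=\Theta_*\sigma+\rho_*\theta,\qquad g=\kappa\Delta\theta+2\mu\varepsilon(\partial_2v_1+\partial_1v_2).$$

### 7.1 Reduction to eigenvalues

Fix $\varepsilon$ and $\chi$, and give $X$ the Hilbert norm $\|\cdot\|_\varepsilon$. Suppose $\alpha_n\to0$ and $U_0^n/\alpha_n\rightharpoonup U_0$ in $X$.

Since $h\le b+C\|U\|_\varepsilon$, (3.12) and (F1) show that for large $n$ the solutions exist and satisfy (3.2) on any given $[0,T]$. By (3.12) and (3.5), $U^n/\alpha_n$ is bounded in $L^\infty X\cap W^{1,\infty}L^2$. It is therefore precompact in $C([0,T];H^1)$.

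The nonlinear terms are $O(\alpha_n^2)$ in $L^\infty L^2$, so every limit solves (7.1) with datum $U_0$. Solutions of (7.1) in this class are unique, by the $L^2$ energy estimate. This defines a weakly continuous, and hence strongly continuous, semigroup $S(t)$ on $X$, and
$$U^n/\alpha_n\to S(\cdot)U_0\quad\text{in }C([0,T];H^1). \tag{7.2}$$
Taking $U_0^n=\alpha_nU_0$ and using lower semicontinuity shows that $S(t)U_0$ satisfies (3.11). The same holds for complex data.

*If $S(t)$ decays exponentially, the conclusion of Theorem 2 follows.* Indeed, choose $T$ with
$$C_0e^{-c_0T}+C_0(b/\varepsilon)^2\int_0^Te^{-c_0(T-s)}\|S(s)\|^2ds\le\tfrac18 .$$
Then repeat the proof of Theorem 1(b) at fixed $\varepsilon$, with (7.2) in place of Proposition 10.

To study $S(t)$, choose $T$ with $C_0e^{-c_0T}\le\frac14$. By the bounds above, the linear map $U_0\mapsto v$ from $X$ to $L^2((0,T)\times\Omega)$ is compact. So there is a finite-rank orthogonal projection $\Pi$ such that, on $\ker\Pi$, the last term of (3.11) at $t=T$ is at most $\frac14\|U_0\|_\varepsilon^2$. Hence $\|S(T)-S(T)\Pi\|^2\le\frac12$.

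By (F5), it remains to prove the following lemma.

### 7.2 Absence of unstable eigenvalues

**Lemma 11.** *If $b$ is sufficiently small, (7.1) has no solution $e^{\lambda t}U$ with $0\neq U\in X$ and $\Re\lambda\ge0$.*

*Proof.* Suppose such solutions exist along a sequence with $b\to0$. We omit the index and pass to subsequences freely. Note that $\rho_*,\Theta_*\to1$ in $C^2$. We may assume that $U$ is a single Fourier mode, proportional to $e^{ikx_1}$.

Insert $e^{\lambda t}U$ in (3.11) and let $t\to\infty$. This gives $\|\nabla U\|\le C(b/\varepsilon)\|v\|$, so $v\neq0$. Normalize $\|v\|=1$. Then
$$\varepsilon|k|\le\varepsilon\|\nabla v\|\le Cb\to0. \tag{7.3}$$

Put $\Lambda=\lambda+ikx_2$ and $q=\rho_*(\varepsilon\Lambda\theta+\Theta_*'v_2)$. Multiply the first equation of (7.1) by $\Theta_*$, and combine the result with the third. The system becomes
$$\operatorname{div}v=q-\varepsilon\Lambda p,\qquad c_pq=\varepsilon\Lambda p+\varepsilon g, \tag{7.4}$$
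$$\rho_*(\Lambda v+v_2e_1)+\varepsilon^{-1}\nabla p=Lv. \tag{7.5}$$
We write $(\cdot,\cdot)$ for the complex $L^2$ inner product.

**Case 1: $\varepsilon|\lambda|$ is bounded away from zero.** By (7.3), $\Lambda/\lambda\to1$ uniformly, and $m:=\rho_*\Theta_*'/(\varepsilon\Lambda)\to0$ in $C^1$. From (7.4),
$$\frac{\operatorname{div}v}{\varepsilon}=\frac g{c_p}-\frac{\Lambda p}\gamma,\qquad \frac p{c_p}=\rho_*\theta+mv_2-\frac g{c_p\Lambda}.$$
Test (7.5) with $v$ and take real parts. Since $\Re\Lambda\ge0$ and $\Re(1/\Lambda)\ge0$,
$$\mu\|\nabla v\|^2\le C+c_p^{-1}\Re(p,g)\le C+\Re(\rho_*\theta+mv_2,\,g).$$
Integration by parts shows that the last term equals
$$-\kappa\|\nabla\theta\|^2+o(1)\big(\|\nabla v\|^2+\|\nabla\theta\|^2\big).$$
Hence $v$ and $\theta$ are bounded in $H^1_0$, and $\sigma=-\operatorname{div}(\rho_*v)/(\varepsilon\Lambda)$ is bounded in $L^2$. By Rellich's theorem, a weak limit $U_\infty$ has $\|v_\infty\|=1$.

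If $\varepsilon|\lambda|\to\infty$, dividing (7.5) by $\lambda$ gives $v_\infty=0$. If $\varepsilon\lambda\to\zeta\ne0$, then $\mathcal A_\zeta U_\infty=0$, so $U_\infty=0$ by Lemma 9(i). Both are contradictions.

**Case 2: $\varepsilon\lambda\to0$.** We first show that $\operatorname{div}v\to0$ in $L^2$.

By (7.3), (7.5) and (F2), $\|p-\langle p\rangle\|\to0$. The condition $\langle\sigma\rangle=0$ reads $\langle\rho_*p\rangle=\langle\rho_*^2\theta\rangle$. Therefore
$$\|p-\langle\theta\rangle\|\le Cb\|\theta\|+o(1).$$
Let $\vartheta=\varepsilon\theta$ and $N=(|\lambda|+|k|)\|\vartheta\|$. Since $k\langle\vartheta\rangle=0$, we have in $L^2$
$$\varepsilon\Lambda p=\lambda\langle\vartheta\rangle+o(1+N),\qquad q=\Lambda\vartheta+o(1+N),\qquad \varepsilon g=\kappa\Delta\vartheta+o(1). \tag{7.6}$$
By (7.4), the function $f:=c_p\Lambda\vartheta-\lambda\langle\vartheta\rangle-\kappa\Delta\vartheta$ thus satisfies $\|f\|=o(1+N)$. Moreover
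$$(f,\vartheta)=\lambda\big(c_p\|\vartheta\|^2-\|\langle\vartheta\rangle\|^2\big)+ic_pk\int x_2|\vartheta|^2+\kappa\|\nabla\vartheta\|^2 ,$$
and the coefficient of $\lambda$ is at least $c_v\|\vartheta\|^2$.

The real part gives $\kappa\|\nabla\vartheta\|^2\le\|f\|\|\vartheta\|$. Hence $|k|\|\vartheta\|\le\|\nabla\vartheta\|\le C\|f\|$. The full identity then gives $|\lambda|\|\vartheta\|\le C\|f\|$. So $N=o(1+N)$, that is, $N\to0$. By (7.4) and (7.6), $\|\operatorname{div}v\|\to0$.

By (F2), choose $z\in H_0^1$ with $\operatorname{div}z=\operatorname{div}v$ and $\|z\|_{H^1}\to0$. Testing (7.5) with $v-z$ removes the pressure and gives
$$\lambda(1+o(1))+\mu\|\nabla v\|^2=O(1+\|\nabla v\|).$$
Since $\Re\lambda\ge0$, we have $|\lambda|+\mu\|\nabla v\|^2\le\sqrt2\,\big|\lambda+\mu\|\nabla v\|^2\big|$. So $\lambda$ and $\|\nabla v\|$ are bounded.

Now pass to the limit in (7.5), tested against divergence-free fields. We obtain a divergence-free $w\in H_0^1$ with $\|w\|=1$ and a number $\lambda_\infty$ with $\Re\lambda_\infty\ge0$, such that $e^{\lambda_\infty t}w$ solves (1.2) with $\alpha=0$. This contradicts (F4). ∎

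This completes the proof of Theorem 2.
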